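\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\G{\Gamma}
\newcommand\SL{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Elliptic surfaces of small height]{Elliptic surfaces of small height and large Mordell--Weil rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An elliptic curve over $\CC(t)$ of height $n\ge 1$ has Mordell--Weil rank at most $10n-2$. This bound is attained for $n\le 2$, and it is an open question whether it is attained for any $n\ge 3$. We do not decide this, but we narrow the gap in the first three cases: there are infinitely many curves of height $3$ and rank at least $24$, of height $4$ and rank at least $32$, and of height $5$ and rank at least $32$.

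The curves of height $3$ and $4$ come from special points of Deligne--Mostow period domains. An explicit one of height $3$ is $y^2=x^3+t^{18}+34t^{12}+17t^6+432$.
\end{abstract}

\maketitle

\section*{Introduction}
David Cox determined in \cite{cox} the Mordell--Weil groups of the elliptic curves over $\CC(t)$ whose minimal elliptic surface $S$ is rational or K3. These are the cases in which the \emph{height} $n=\chi(\mathcal O_S)$ is $1$ or $2$. For every $n\ge1$, the Shioda--Tate formula and the inequality $\rho(S)\le h^{1,1}(S)$ bound the rank by $10n-2$ (see \cite{SS}), and Cox found that this \emph{Lefschetz bound} is attained when $n\le 2$. As far as we know, it is open whether it is attained for a single $n\ge 3$. The difficulty is that a section imposes $p_g=n-1$ conditions on $10n-2$ moduli. For $n=3,4,5$ a count of constants therefore predicts ranks of at most $14,12,12$, against Lefschetz bounds of $28,38,48$.

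Surfaces with many automorphisms do better. The methods of Shioda \cite{sh86} and Stiller \cite{stiller} give rank $20$ for $y^2=x^3+t^{18}+1$ (height $3$), rank $24$ for $y^2=x^3+t^{24}+1$ (height $4$) and rank $28$ for $y^2=x^3+x+t^{30}$ (height $5$). One reaches $26$ in height $4$ by taking a common pull-back of two of Kuwata's K3 fibrations \cite{kuwata}. These are the largest values in these heights that we know from earlier work. If the height is not restricted, the records were for a long time Shioda's $68$ in height $60$ \cite{sh92} and, for nonconstant $j$-invariant, Stiller's $56$ in height $210$. They have recently been raised to $76$, in height $36$ \cite{r76}, and to $64$ \cite{r64}.

In this note we raise the values $20,26,28$ to
\[
24,\ 32,\ 32
\]
(Theorems \ref{thm:three}, \ref{thm:four} and \ref{thm:five}). In heights $3$ and $4$ this halves the distance to the Lefschetz bound. In each height we obtain infinitely many nonisomorphic elliptic surfaces, and in height $3$ we write one down (Theorem \ref{thm:explicit}). We fall short of the bound itself, and our examples do not affect the records for unrestricted height.

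The tools are known ones. Splitting the cohomology into eigenspaces in order to find sections goes back to Stiller \cite{stiller}; see also Fastenberg \cite{fast}. The description of sections for $j=0$ by means of a sextic cover is used by Chahal, Meijer and Top \cite{CMT}. That a map from such a cover to the elliptic curve with $j=0$ is a linear condition on a ball appears in the work of Heckman and Looijenga \cite{HL}, and our density argument is of the kind used by de Jong and Noot \cite{JN}. What we add is a choice of families in which most eigenspaces consist of sections for all parameter values, while the parameters suffice to fill one or two further eigenspaces.

\section{Sextic covers of the line and their periods}
Here we translate the search for sections into a question about periods. Throughout, $\tau=e^{\pi\sqrt{-1}/3}$ and $k=\QQ(\tau)$.

\subsection*{Sections as differentials}
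Let $f\in\CC[t]$ be squarefree of degree $6n>0$, and let $S_f$ be the elliptic surface over $\PP^1$ defined by
\[
y^2=x^3+f(t).
\]
It has height $n$, and its singular fibers lie over the zeros of $f$. Let $C$ be the nonsingular projective curve defined by $w^6=f(t)$, with the automorphism $\sigma(t,w)=(t,\tau w)$. It is totally ramified over the zeros of $f$ and unramified elsewhere. For $1\le l\le 5$, the differential $t^{j-1}dt/w^l$ is regular precisely when $0<j<ln$, and these differentials form a basis of $H^{1,0}(C)$. So the $\tau$-eigenspace $V\subset H^1(C;\CC)$ of $\sigma^*$ has the Hodge summands
\begin{equation}\label{eq:hodge}
V^{1,0}=\big\langle t^{j-1}dt/w^5\big\rangle_{0<j<5n},\qquad
V^{0,1}=\big\langle\, \overline{t^{i-1}dt/w}\,\big\rangle_{0<i<n}.
\end{equation}
Given a subfield $K\subset\CC$, we say that a subspace of $H^1(C;\CC)$ is \emph{defined over $K$} if it is spanned by elements of $H^1(C;K)$. Let $M$ be the largest subspace of $V^{1,0}$ that is defined over $k$.

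\begin{lemma}\label{lemma:rank}
The Mordell--Weil rank of $S_f$ is $2\dim_\CC M$. If $(x(t),y(t))$ is a section, then $(3yx'-2xy')\,dt/w^5$ lies in $M$.
\end{lemma}
\begin{proof}
Let $E$ be the elliptic curve $\eta^2=\xi^3+1$ with the automorphism $(\xi,\eta)\mapsto(\tau^{-2}\xi,\tau^{-3}\eta)$. This multiplies $d\xi/\eta$ by $\tau$, so we may identify $E$ with $\CC/\ZZ[\tau]$ and the automorphism with multiplication by $\tau$. The substitution $(\xi,\eta)=(x/w^2,y/w^3)$ identifies the Mordell--Weil group with the group of equivariant morphisms $C\to E$.

Fix a ramification point $o\in C$. As $1-\tau$ is a unit, an equivariant morphism takes $o$ to $0$. It is therefore of the form $\int_o\alpha$, where $\alpha\in V^{1,0}$ has its periods in $\ZZ[\tau]$. Conversely, every such $\alpha$ defines an equivariant morphism. So the Mordell--Weil group is isomorphic to $V^{1,0}\cap H^1(C;\ZZ[\tau])$, which has rank $2\dim_\CC M$.

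For the second assertion, the pull-back of $d\xi/\eta$ is
\[
\frac{3fx'-xf'}{3y}\cdot\frac{dt}{w^5},
\]
and $f=y^2-x^3$ gives $3fx'-xf'=y(3yx'-2xy')$.
\end{proof}

\subsection*{Imposing a cyclic symmetry}
Fix a positive multiple $N$ of $6$ and an integer $m$ with $2\le m\le5$. Let $U\subset\CC^{m-1}$ be the open set of squarefree polynomials
\[
g(s)=s^m+g_{m-1}s^{m-1}+\dots+g_1s+1,
\]
and take $f(t)=g(t^N)$. Then $n=mN/6<N$.

Only finitely many $g\in U$ give the same elliptic surface, even if we allow automorphisms of the base. Indeed, the surface determines the zero set of $f$ up to projective equivalence, and this set has a finite stabilizer. The points $0$ and $\infty$ are the fixed points of an element of order $N$ of that stabilizer, so there are finitely many possibilities for them. Once they are chosen, the normalization of $g$ leaves finitely many possibilities for the coordinate $t$.

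Put $\zeta=e^{2\pi\sqrt{-1}/N}$ and let $\gamma(t,w)=(\zeta t,w)$. Then $V=\bigoplus_{a\in\ZZ/N}V_a$, where $\gamma^*$ acts on $V_a$ as $\zeta^a$. By \eqref{eq:hodge},
\begin{equation}\label{eq:numbers}
\begin{aligned}
\dim V_a^{1,0}&=\#\{j : 0<j<5n,\ j\equiv a \bmod N\},\\
\dim V_a^{0,1}&=\#\{i : 0<i<n,\ i\equiv -a \bmod N\}.
\end{aligned}
\end{equation}
The space $V_a$ is defined over $K_a:=k(\zeta^a)$. The Galois group of $\QQ(\zeta)$ over $k$ is
\[
\G=\{c\in(\ZZ/N)^\times : c\equiv1\bmod 6\}.
\]
It acts on $H^1(C;\QQ(\zeta))$ through the coefficients, and $c$ takes $V_a$ to $V_{ca}$.

\begin{lemma}\label{lemma:orbit}
Let $A$ be the $\G$-orbit of $a\in\ZZ/N$. Suppose that $V_a^{0,1}$ is defined over $K_a$ (it may be zero) and that $V_b^{0,1}=0$ for all other $b\in A$. Then $M\cap\bigoplus_{b\in A}V_b$ has dimension at least $\#A\cdot\dim V_a^{1,0}$.
\end{lemma}
\begin{proof}
The cup product pairs $V_a$ perfectly with $\overline{V_a}$, and $V_a^{1,0}$ is the annihilator in $V_a$ of $\overline{V_a^{0,1}}$. Since $K_a$ is stable under complex conjugation, it follows that $V_a^{1,0}$ is defined over $K_a$. It has one Galois conjugate in each $V_b$ with $b\in A$, and $V_b=V_b^{1,0}$ when $b\ne a$. The direct sum of these conjugates lies in $V^{1,0}$ and is defined over $k$.
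\end{proof}

\subsection*{The period map}
We shall meet the first hypothesis of Lemma \ref{lemma:orbit} by moving $g$. This rests on a special case of the local Torelli theorem of Deligne and Mostow \cite[\S3]{DM}, which we verify directly.

\begin{lemma}\label{lemma:dense}
Let $0<i<n$ and $a=-i$. Then the $g\in U$ for which $V_a^{0,1}$ is defined over $K_a$ are dense in $U$ for the Euclidean topology.
\end{lemma}
\begin{proof}
Since $5n+i=mN-(n-i)$ and $n<N$, it follows from \eqref{eq:numbers} that $\dim V_a^{1,0}=m-1$ and $\dim V_a^{0,1}=1$. The complex conjugate of $V_a^{0,1}$ is the line in $\overline{V_a}$ spanned by $\omega=t^{i-1}dt/w$. Over a small ball in $U$ we trivialize the integral cohomology. Then $\overline{V_a}$ becomes a constant $m$-dimensional space defined over $K_a$, and $g\mapsto[\omega]$ is a holomorphic map to $\PP(\overline{V_a})$. As $K_a$ is dense in $\CC$, it suffices to prove that this map is a local isomorphism.

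Write $s=t^N$. The derivative of the class of $\omega$ with respect to $g_l$ is represented by $-\frac16s^l\omega/g(s)$. This differential has poles only at the ramification points, and these have order at most $2$. It has no residues, since these points are fixed by $\sigma$ and $\sigma^*$ multiplies it by $\tau^{-1}$. We must show that these $m-1$ classes and that of $\omega$ are linearly independent. So suppose that
\[
\Big(c\,g(s)+\sum_{l=1}^{m-1}c_ls^l\Big)\frac{\omega}{g(s)}=dF
\]
for a rational function $F$ on $C$. We may assume that $F$ transforms under $\sigma$ and $\gamma$ as $\omega$ does. It has at most simple poles at the ramification points and no other poles. Hence $F=P(t)/w$, where $P$ is a polynomial of degree at most $n$ whose exponents are congruent to $i$ modulo $N$. As $n<N$, this forces $P=bt^i$ for a constant $b$. Differentiation now gives
\[
c\,g(s)+\sum_{l=1}^{m-1}c_ls^l=b\Big(i\,g(s)-\frac N6\,s\,g'(s)\Big).
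\]
The constant terms give $c=bi$ and the leading terms give $c=b(i-n)$. So $b=c=0$, and then every $c_l$ is zero.
\end{proof}

\section{Surfaces of height three, four and five}

\subsection*{Height three}
Take $N=6$ and $m=3$, so that $n=3$. The group $\G$ is trivial and every $K_a$ equals $k$. The Hodge numbers \eqref{eq:numbers} are
\[
\begin{array}{c|cccccc}
a&0&1&2&3&4&5\\ \hline
\dim V_a^{1,0}&2&3&3&2&2&2\\
\dim V_a^{0,1}&0&0&0&0&1&1
\end{array}
\]
So $M$ always contains the $10$-dimensional space $V_0\oplus V_1\oplus V_2\oplus V_3$. By Lemma \ref{lemma:dense} with $i=2$, the line $V_4^{0,1}$ is defined over $k$ for a dense set of $g$. For these $g$, Lemma \ref{lemma:orbit} shows that $M$ contains $V_4^{1,0}$ as well. Together with Lemma \ref{lemma:rank} this proves the following.

\begin{theorem}\label{thm:three}
For every $g\in U$, the elliptic surface
\[
y^2=x^3+t^{18}+g_2t^{12}+g_1t^6+1
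\]
has height $3$ and Mordell--Weil rank at least $20$. For a dense subset of $U$ the rank is at least $24$. In particular, infinitely many pairwise nonisomorphic elliptic surfaces over $\PP^1$ have height $3$ and rank at least $24$.
\end{theorem}

One member of this dense subset has small integer coefficients once we rescale $t$, $x$ and $y$.

\begin{theorem}\label{thm:explicit}
The elliptic curve $y^2=x^3+t^{18}+34t^{12}+17t^6+432$ over $\CC(t)$ has height $3$ and rank at least $24$.
\end{theorem}
\begin{proof}
The cubic $g(s)=s^3+34s^2+17s+432$ has discriminant $-2^{11}5^211^3$ and $g(0)\neq0$. So $f(t)=g(t^6)$ is squarefree and the table above applies. It remains to show that $M$ contains $V_4^{1,0}$, which is spanned by $t^3dt/w^5$ and $t^9dt/w^5$.

For constants $u$ and $e$, put
\[
X=(s+u)^2+12ue,\qquad Y=s(s+u)^3+18ue\,s(s+u)+54u^2e^2.
\]
With $z=s+u$ and $\delta=12ue$ we have $Y=s(z^3+\frac32\delta z)+\frac38\delta^2$ and $(z^3+\frac32\delta z)^2-X^3=-\frac34\delta^2z^2-\delta^3$. From this one finds
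\[
Y^2-s^2X^3=108u^3e^2\big(s^3+2(u+e)s^2+u(u+18e)s+27ue^2\big).
\]
Now let $u$ be either root of $u^2-18u+1$ and let $e=17-u$. Then $u(u+18e)=17$ and $ue^2=16$, so that the right hand side is $1728u^2g(s)$. Hence $x=t^4X(t^6)$ and $y=Y(t^6)$ define a section of $S_f$ after each is multiplied by a nonzero constant. We have
\[
3yx'-2xy'=6t^3\Big(2XY+3sY\frac{dX}{ds}-2sX\frac{dY}{ds}\Big),\qquad s=t^6 .
\]
By Lemma \ref{lemma:rank} and \eqref{eq:hodge} this has degree at most $13$ in $t$, so the expression in parentheses has degree at most one in $s$. Its two lowest coefficients show that it equals $108u^3e^2(u+12e+5s)$. Thus $M$ contains
\[
\big((204-11u)t^3+5t^9\big)\,dt/w^5
\]
for both values of $u$, and these two differentials span $V_4^{1,0}$.
\end{proof}

\subsection*{Height four}
Take $N=12$ and $m=2$, so that $n=4$ and $f=t^{24}+g_1t^{12}+1$. There is now only one parameter, but two symmetries will each double its effect. The Hodge numbers are
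\[
\begin{array}{c|cccccccccccc}
a&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
\dim V_a^{1,0}&1&2&2&2&2&2&2&2&1&1&1&1\\
\dim V_a^{0,1}&0&0&0&0&0&0&0&0&0&1&1&1
\end{array}
\]
The first symmetry is $\G=\{1,7\}$. It fixes the even residues, and its other orbits are $\{1,7\}$, $\{3,9\}$ and $\{5,11\}$. The second is the involution $\iota(t,w)=(1/t,w/t^4)$ of $C$. It commutes with $\sigma$ and satisfies $\iota\gamma=\sigma^{-2}\gamma^{-1}\iota$. Since $\tau=\zeta^2$, this gives $\iota^*V_a=V_{-a-4}$.

\begin{theorem}\label{thm:four}
For a dense set of $g_1\in\CC\smallsetminus\{\pm2\}$, the elliptic surface
\[
y^2=x^3+t^{24}+g_1t^{12}+1
\]
has Mordell--Weil rank at least $32$. In particular, infinitely many pairwise nonisomorphic elliptic surfaces over $\PP^1$ have height $4$ and rank at least $32$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:orbit}, the orbits $\{0\}$, $\{2\}$, $\{4\}$, $\{6\}$, $\{8\}$ and $\{1,7\}$ contribute $1+2+2+2+1+4=12$ to $\dim M$ for every $g_1$.

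We have $K_9=K_{11}=\QQ(\zeta)$. By Lemma \ref{lemma:dense} with $i=3$, the line $V_9^{0,1}$ is defined over this field for a dense set of $g_1$. The same is then true of $V_{11}^{0,1}=\iota^*V_9^{0,1}$. Since $V_3^{0,1}=V_5^{0,1}=0$, Lemma \ref{lemma:orbit} applies to $\{3,9\}$ and $\{5,11\}$, and each contributes $2$. So $\dim M\ge16$, and the theorem follows from Lemma \ref{lemma:rank}.
\end{proof}

\subsection*{Height five}
Here we replace the cyclic group by the binary icosahedral group $G\subset\SL_2(\CC)$, and no period map is needed. Recall that $G$ has invariant binary forms $H$ and $T$ of degrees $20$ and $30$, whose zeros are the points of $\PP^1$ with stabilizer of order $3$ and $2$ in $G/\{\pm1\}$. The members of the pencil spanned by $H^3$ and $T^2$ are the fibers of $\PP^1\to\PP^1/G$, so all but three of them are reduced and are free orbits of $G/\{\pm1\}$.

\begin{theorem}\label{thm:five}
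Let $b\in\CC$ be such that $4b^3H^3+27T^2$ is squarefree. Then the elliptic surface $S$ defined by
\[
y^2=x^3+bHx+T
\]
is semistable, has height $5$ and has Mordell--Weil rank at least $32$. Infinitely many isomorphism classes of elliptic surfaces arise in this way.
\end{theorem}
\begin{proof}
The singular fibers are $60$ irreducible nodal curves, so the height is $5$ and $b_2(S)=58$. Let $P\subset H^2(S;\QQ)$ be the orthogonal complement of the fiber and the zero section. It has dimension $56$. By the Shioda--Tate formula and the Lefschetz $(1,1)$ theorem, the Mordell--Weil rank is the dimension of the space of classes of type $(1,1)$ in $P$.

We use coordinates $(t_0,t_1,x,y)$ of weights $(1,1,10,15)$ and let $G$ act on $S$ through $(t_0,t_1)$. The regular $2$-forms on $S$ are the forms $q\cdot(t_0dt_1-t_1dt_0)\wedge dx/y$ with $q$ a binary cubic. So $H^{2,0}(S)$ is the irreducible representation $W$ of $G$ on binary cubics. Its character is rational and takes the values $4,1,0,-1$ on the elements of order $1,3,4,5$. The $W$-isotypic part of $P\otimes\CC$ is therefore defined over $\QQ$ and contains both $H^{2,0}(S)$ and $H^{0,2}(S)$. Its orthogonal complement is defined over $\QQ$ and has type $(1,1)$.

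We compute the multiplicity of $W$. The element $-1\in G$ acts on $S$ as fiberwise inversion, and so it acts as $-1$ on $P$, as it does on $W$. A noncentral element, with eigenvalues $\lambda^{\pm1}$ say, fixes two points of $\PP^1$. The fibers over these points are smooth, and the element multiplies $dx/y$ on them by $\lambda^{5}$ and $\lambda^{-5}$. Its fixed point set thus has Euler characteristic $2(2-\lambda^5-\lambda^{-5})$. By the Lefschetz fixed point formula its trace on $P$ is $-2(\lambda^5+\lambda^{-5})$, which is $2,0,-4$ for the orders $3,4,5$. Since $G$ has $20$ elements of order $3$ and $24$ of order $5$, the multiplicity is
\[
\tfrac{2}{120}\big(56\cdot4+20\cdot2\cdot1+24\cdot(-4)\cdot(-1)\big)=6 .
\]
Hence the rank is at least $56-6\cdot4=32$.

Finally, the $j$-function of $S$ has exactly one branch value over which the ramification index is $5$. This value is an invariant of the elliptic surface and is a nonconstant function of $b$.
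\end{proof}

\begin{remark}
A surface in the family of Theorem \ref{thm:three} attains the Lefschetz bound $28$ if and only if both lines $V_4^{0,1}$ and $V_5^{0,1}$ are defined over $k$. By Lemma \ref{lemma:dense} each of these conditions holds on a dense subset of $U$, and by its proof these subsets are countable. We do not know whether they meet.
\end{remark}

\end{document}
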